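# A direct proof of Kouba's theorem on $H^1$-projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouba proved that $H^1$-projective Banach spaces have cotype 2, satisfy Grothendieck's theorem, have the analytic Radon–Nikodym property, and are stable under ultraproducts. We give a short proof of all four statements, with explicit constants. The only structural fact about Hardy spaces that we use is the scalar factorization $H^1=H^2\cdot H^2$. Grothendieck's theorem is not assumed: it is obtained as a special case.

## 1. The theorem and its background

All spaces are complex, and the circle $\mathbb T$ carries its normalized Haar measure. For a Banach space $X$, let $H^1\otimes X$ be the space of finite sums $F=\sum h_jx_j$ with $h_j\in H^1$ and $x_j\in X$. Put

$$
\|F\|_1=\int_{\mathbb T}\|F(z)\|,\qquad 
\|F\|_\wedge=\inf\Big\{\sum\|h_j\|_1\|x_j\| : F=\sum h_jx_j\Big\}.
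$$

Following [K1, Definition 2.1], $X$ is **$H^1$-projective** if there is a constant $\eta$ such that $\|F\|_\wedge\le\eta\|F\|_1$ for all such $F$. The least constant is $\eta(X)$. We write $F_r(z)=F(rz)$, and $\mathbb E_\varepsilon$ for the average over independent signs.

**Theorem.** *Let $X$ be $H^1$-projective and let $\eta=\eta(X)$.*

**(a)** *$X$ has cotype 2: for all $x_1,\dots,x_n\in X$,*

$$\Big(\sum\|x_k\|^2\Big)^{1/2}\le 4\eta\;\mathbb E_\varepsilon\Big\|\sum\varepsilon_kx_k\Big\|.$$

**(b)** *$X$ satisfies Grothendieck's theorem: for every bounded operator $u$ from $X$ to a Hilbert space and all $x_1,\dots,x_m\in X$,*

$$\sum\|ux_i\|\le\frac{16}{3}\,\eta\,\|u\|\sup_{\xi\in X^*,\ \|\xi\|\le1}\sum|\xi(x_i)|.$$

**(c)** *$X$ has the analytic Radon–Nikodym property: if $F:\mathbb D\to X$ is holomorphic and $\sup_{r<1}\|F_r\|_1<\infty$, then $F_r$ converges in $L^1(\mathbb T;X)$ as $r\to1$.*

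**(d)** *For every family $(X_i)$ with $\sup_i\eta(X_i)<\infty$ and every ultrafilter $\mathcal U$, the ultraproduct is $H^1$-projective, and*

$$\eta\Big(\prod X_i/\mathcal U\Big)\le\lim_{\mathcal U}\eta(X_i).$$

These are all the results announced in the abstract of [K1], namely its Theorem 4.3, the Radon–Nikodym assertion of Corollary 3.2, and Theorem 5.4.

### Previous proofs

The only complete proof I know is Kouba's.

- For (a) and (b), he lifts analytic functions to $\ell^1(I)$ and applies an equidistribution lemma and Paley's inequality. He then invokes Pisier's characterization of the cotype 2 spaces satisfying Grothendieck's theorem [Pi, Theorem 6.8]. That characterization contains Grothendieck's theorem itself.
- For (c), he combines the Ghoussoub–Maurey embedding of Hardy martingales [GM], an inequality of Haagerup and Pisier [HP], and Xu's renorming theorem [X].
- For (d), he proves a sampling inequality at roots of unity and derives a discrete characterization of $H^1$-projectivity. He then uses the theorem that an ultraproduct of $L^1$-spaces is an $L^1$-space. The bound by $\sup_i\eta(X_i)$ is stated in a remark without proof.

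Part (a) alone has long been known to be easy [K2]. Blasco and Pełczyński [BP] note that the vector-valued Paley inequality forces cotype 2.

For $X=\ell^1$, part (b) has a short proof due to Pełczyński and Wojtaszczyk (see [Pi, p. 68]). It uses Paley's inequality, the lifting property of $\ell^1$, and the interpolation of lacunary coefficients by bounded analytic functions. Fournier [F] gave an explicit construction for that interpolation.

### What is new

The contribution is the proof, which uses no liftings, martingales or renormings.

The main step is (b). We take the idea of using Paley's inequality from Pełczyński and Wojtaszczyk, but apply the definition of $H^1$-projectivity to a single test function. This removes Pisier's criterion. Exact interpolation is also unnecessary: a positive correlation suffices, and the one-line recursion (2) provides it.

Part (c) is read off directly from the scalar Haagerup–Pisier inequality. Part (d) is reduced to enclosing a finite-dimensional ball in a polytope, which also proves the bound in Kouba's remark.

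The two known scalar inequalities, Lemmas 1 and 3, are proved in full by the usual factorization argument. An appendix, not needed for the Theorem, recovers Kouba's two martingale inequalities.

## 2. Two elementary facts

**Transfer.** If $p$ is a seminorm on $H^1\otimes X$, then

$$
p(hx)\le C\|h\|_1\|x\|\ \text{ for all }h,x
\quad\Longrightarrow\quad
p(F)\le C\eta\|F\|_1\ \text{ for all }F. \tag{1}
$$

Indeed, the triangle inequality gives $p(F)\le C\|F\|_\wedge$.

**Factorization (F. Riesz).** Every $h\in H^1$ with $\|h\|_1=1$ is a product $h=ab$ with $a,b\in H^2$ and $\|a\|_2=\|b\|_2=1$. One writes $h=Bg$, with $B$ a Blaschke product and $g$ zero-free, and takes $a=B\sqrt g$, $b=\sqrt g$.

## 3. Cotype 2 and Grothendieck's theorem

For $k\ge1$, let $I_k$ be the set of integers in the interval $(3^k/2,\,3^{k+1}/2)$. These sets are disjoint, and $3^k\in I_k$.

**Lemma 1** (Paley [Pa]). *For $h\in H^1$,*

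$$\Big(\sum_{k\ge1}|\hat h(3^k)|^2\Big)^{1/2}\le2\|h\|_1.$$

*Proof.* Let $\|h\|_1=1$ and factor $h=ab$. If $i,j\ge0$ and $i+j=3^k$, then the larger of $i,j$ lies in $I_k$. By Cauchy–Schwarz,

$$
|\hat h(3^k)|\le\sum_{i+j=3^k}|\hat a(i)\hat b(j)|
\le\Big(\sum_{i\in I_k}|\hat a(i)|^2\Big)^{1/2}+\Big(\sum_{j\in I_k}|\hat b(j)|^2\Big)^{1/2}.
$$

As a sequence in $k$, each term on the right has $\ell^2$-norm at most 1. ∎

**Lemma 2.** *For every $y\in\mathbb C^n$ there is an analytic polynomial $f$ with $|f|\le1$ on $\mathbb T$ and*

$$\sum_{k=1}^n y_k\hat f(3^k)\ge\frac38\|y\|_2 .$$

*Proof.* We may assume $\|y\|_2=1$. On $\mathbb T$, define $f_0=0$ and

$$
f_k=f_{k-1}+d_k,\qquad d_k=\tfrac12\,\overline{y_k}\,z^{3^k}\big(1-|f_{k-1}|^2\big). \tag{2}
$$

Since $t+\frac12(1-t^2)\le1$ for $0\le t\le1$, induction gives $|f_k|\le1$. In particular $|d_k|\le|y_k|/2$.

Also by induction, $d_k$ has its frequencies in $I_k$. Indeed, those of $f_{k-1}$ lie in $(0,3^k/2)$, so those of $1-|f_{k-1}|^2$ lie in $(-3^k/2,3^k/2)$.

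Thus $f=f_n$ is an analytic polynomial. The $d_k$ are orthogonal, so $\|f_k\|_2^2\le\frac14$ for all $k$. Therefore

$$
y_k\hat f(3^k)=y_k\hat d_k(3^k)=\tfrac12|y_k|^2\big(1-\|f_{k-1}\|_2^2\big)\ge\tfrac38|y_k|^2 .
$$

Sum over $k$. ∎

**Proof of (a).** By Lemma 1, we may apply (1) with $C=2$ to the seminorm $p(F)=\big(\sum_k\|\hat F(3^k)\|^2\big)^{1/2}$. Take $F=\sum\varepsilon_kz^{3^k}x_k$ and average over the signs:

$$
\Big(\sum\|x_k\|^2\Big)^{1/2}
\le2\eta\int_{\mathbb T}\mathbb E_\varepsilon\Big\|\sum\varepsilon_kz^{3^k}x_k\Big\|
\le4\eta\;\mathbb E_\varepsilon\Big\|\sum\varepsilon_kx_k\Big\|.
$$

For the last step, split each $z^{3^k}$ into real and imaginary parts. The function $t\mapsto\mathbb E_\varepsilon\|\sum\varepsilon_kt_kx_k\|$ is convex on $[-1,1]^n$, so it is bounded by its common value at the vertices. ∎

**Proof of (b).** After composing $u$ with the orthogonal projection onto the span of the $ux_i$, we may assume $u=(u_1,\dots,u_n):X\to\ell^2_n$. Consider the linear functional

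$$L(F)=\sum_{k=1}^n u_k\big(\hat F(3^k)\big).$$

By Cauchy–Schwarz and Lemma 1,

$$|L(hx)|=\Big|\sum_k u_k(x)\hat h(3^k)\Big|\le2\|u\|\,\|h\|_1\|x\|.$$

Lemma 2, applied to $y=ux_i$, gives an analytic polynomial $g_i$ with $|g_i|\le1$ and $L(g_ix_i)\ge\frac38\|ux_i\|$. Put $F=\sum g_ix_i$. By (1),

$$
\frac38\sum\|ux_i\|\le L(F)\le2\eta\|u\|\,\|F\|_1
\le2\eta\|u\|\sup_{\|\xi\|\le1}\sum|\xi(x_i)|.
$$

The last inequality holds because $|\xi(F(z))|\le\sum|\xi(x_i)|$ for every $z\in\mathbb T$. ∎

Expanding $F$ in the unit vector basis shows that $\eta(\ell^1)=1$. So the argument above includes a proof of Grothendieck's theorem.

## 4. The analytic Radon–Nikodym property

**Lemma 3** (the scalar case of an inequality in [HP]). *For $h\in H^1$ and $0\le r_0<\dots<r_n\le1$,*

$$\Big(\sum_{k=1}^n\|h_{r_k}-h_{r_{k-1}}\|_1^2\Big)^{1/2}\le2\|h\|_1.$$

*Proof.* Let $\|h\|_1=1$ and factor $h=ab$. From $h_s-h_r=(a_s-a_r)b_s+a_r(b_s-b_r)$ we get

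$$\|h_s-h_r\|_1\le\|a_s-a_r\|_2+\|b_s-b_r\|_2.$$

By Parseval's identity,

$$
\sum_k\|a_{r_k}-a_{r_{k-1}}\|_2^2=\sum_{j\ge1}|\hat a(j)|^2\sum_k(r_k^j-r_{k-1}^j)^2\le1,
$$

because for each $j$ the increments $r_k^j-r_{k-1}^j$ are nonnegative and have sum at most 1. The same bound holds for $b$. ∎

**Proof of (c).** Lemma 3 and (1) give the same inequality for $X$-valued analytic polynomials, with constant $2\eta$.

Now let $F$ be as in (c) and let $0\le r_0<\dots<r_n<1$. The Taylor polynomials of $F_{r_n}$ converge uniformly on the closed disc. Applying the inequality to them, with radii $r_k/r_n$, gives

$$
\Big(\sum_{k=1}^n\|F_{r_k}-F_{r_{k-1}}\|_1^2\Big)^{1/2}\le2\eta\sup_{r<1}\|F_r\|_1. \tag{3}
$$

If $F_r$ were not Cauchy as $r\to1$, there would be $\delta>0$ and radii $s_1<t_1<s_2<t_2<\cdots<1$ with $\|F_{t_j}-F_{s_j}\|_1\ge\delta$ for all $j$. This contradicts (3). ∎

The limit lies in the $L^1$-closure $\widetilde H^1(X)$ of the analytic polynomials, and comparing coefficients shows that $F$ is its Poisson integral. Thus $H^1(X)=\widetilde H^1(X)$, which is the formulation of the property in [K1].

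The inequality for a polynomial involves only a finite-dimensional subspace. It therefore passes to every Banach space finitely representable in $X$, and so does (c). This is the super-property asserted in [K1, Corollary 3.2].

## 5. Ultraproducts

The idea is to decompose polynomials in all the $X_i$ using one finite list of scalar functions.

**Proof of (d).** Put $X=\prod X_i/\mathcal U$ and $\eta=\lim_{\mathcal U}\eta(X_i)$. Analytic polynomials are dense in $H^1\otimes X$ for $\|\cdot\|_\wedge$, and $\|\cdot\|_1\le\|\cdot\|_\wedge$. So it suffices to prove $\|F\|_\wedge\le\eta\|F\|_1$ for $F=\sum_{k=0}^dz^kx_k$.

Choose bounded representatives $(x_{k,i})_i$ of the $x_k$, and put $F_i=\sum_kz^kx_{k,i}$. The functions $\|F_i(z)\|$ are uniformly Lipschitz on $\mathbb T$. They converge to $\|F(z)\|$ along $\mathcal U$ pointwise, hence uniformly. Fix $C>\eta\|F\|_1$. Then $\|F_i\|_\wedge<C$ for all $i$ in some set $J\in\mathcal U$.

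Fix $N\ge d$ and $\delta>0$. The Fejér mean $\sigma_N$ is a contraction from $H^1$ into its subspace $E_N$ of polynomials of degree at most $N$. Choose $g_1,\dots,g_M\in E_N$, of norm at most $1+\delta$, whose convex hull contains the unit ball of $E_N$. For example, cover this compact ball by finitely many small real cubes and take their vertices.

For $i\in J$, write $F_i=\sum_jh_jv_j$ with $\|h_j\|_1=1$ and $\sum_j\|v_j\|<C$. Each $\sigma_Nh_j$ is a convex combination of the $g_l$. Collecting terms gives

$$\sigma_NF_i=\sum_{l=1}^Mg_l\,y_{l,i},\qquad\sum_{l=1}^M\|y_{l,i}\|<C.$$

Set $y_{l,i}=0$ for $i\notin J$, and let $y_l\in X$ be the class of $(y_{l,i})_i$. Comparing coefficients gives $\sigma_NF=\sum_lg_ly_l$, and $\sum_l\|y_l\|\le C$. Hence

$$
\|F\|_\wedge\le\|\sigma_NF\|_\wedge+\|F-\sigma_NF\|_\wedge
\le(1+\delta)C+\frac1{N+1}\sum_{k=0}^dk\|x_k\|.
$$

Let $N\to\infty$, $\delta\to0$ and $C\downarrow\eta\|F\|_1$. ∎

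This completes the proof of the Theorem.

## Appendix. Hardy martingales

The transfer (1) also gives Proposition 3.1 and Theorem 3.4 of [K1], without [GM] or any multiplier theorem. The scalar inequalities are known (see [Ga]). The substitution in Step 2 is a standard device, used in [Bo] and [K1].

A *Hardy martingale* on $\mathbb T^n$ is an integrable martingale $M_k=M_k(\zeta_1,\dots,\zeta_k)$, $0\le k\le n$, such that $M_k$ is analytic in $\zeta_k$ for $k\ge1$. Put $D_0=M_0$ and $D_k=M_k-M_{k-1}$.

**Proposition.** *If $X$ is $H^1$-projective with constant $\eta$, then for every $X$-valued Hardy martingale and all fixed signs $\varepsilon_k$,*

$$
\Big(\sum_k(\mathbb E\|D_k\|)^2\Big)^{1/2}\le2\eta\,\mathbb E\|M_n\|,\qquad
\mathbb E\Big\|\sum_k\varepsilon_kD_k\Big\|\le17\eta\,\mathbb E\|M_n\|.
$$

*Proof. Step 1.* Fix $0<r_0<\dots<r_n<1$. Start a planar Brownian motion at 0. Let $Z_k$ be its first point on the circle of radius $r_k$, and $W$ its first point on $\mathbb T$. Put $\Delta_0F=F(Z_0)$ and $\Delta_kF=F(Z_k)-F(Z_{k-1})$. We claim that for $F\in H^1\otimes X$,

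$$
\Big(\sum_k(\mathbb E\|\Delta_kF\|)^2\Big)^{1/2}\le2\eta\|F\|_1,\qquad
\mathbb E\Big\|\sum_k\varepsilon_k\Delta_kF\Big\|\le17\eta\|F\|_1. \tag{4}
$$

By (1), it suffices to prove the bounds 2 and 17 for a scalar function $h=ab$ with $\|a\|_2=\|b\|_2=1$. The sequences $A_k=a(Z_k)$ and $B_k=b(Z_k)$ are martingales of $L^2$-norm at most 1. Set $A_{-1}=B_{-1}=0$.

The identity $\Delta_kh=A_k\Delta_kb+B_{k-1}\Delta_ka$ gives $\mathbb E|\Delta_kh|\le\|\Delta_kb\|_2+\|\Delta_ka\|_2$. The first bound follows by orthogonality of martingale differences.

For the second, write

$$
\sum\varepsilon_k\Delta_kh=\sum\varepsilon_kA_{k-1}\Delta_kb+\sum\varepsilon_kB_{k-1}\Delta_ka+\sum\varepsilon_k\Delta_ka\,\Delta_kb.
$$

The third sum has $L^1$-norm at most 1. To estimate the first, put

$$w_k=\max_{j<k}|A_j|,\qquad S_m=\sum_{k\le m}\varepsilon_k\frac{A_{k-1}}{w_k}\Delta_kb,$$

with $0/0=0$. Then $(S_m)$ is a martingale of $L^2$-norm at most 1, and the first sum equals $\sum w_k(S_k-S_{k-1})$. Since $w_k$ is nondecreasing, summation by parts bounds its modulus by $2w_n\max_k|S_k|$. By Cauchy–Schwarz and Doob's $L^2$ maximal inequality, which has constant 2, its $L^1$-norm is at most 8. The second sum is symmetric. This proves (4).

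*Step 2.* Taking Fejér means in every variable, we may assume that $M_n$ is a trigonometric polynomial. For $\zeta\in\mathbb T^n$ and a large integer $N$, put

$$
F(z)=M_n\big(\zeta_1z^N,\dots,\zeta_nz^{N^n}\big)\quad(z\in\mathbb T),\qquad r_k=\exp\big(-N^{-k-1/2}\big).
$$

For $j\ge1$, a monomial of $D_j$ has exponents $(\alpha_1,\dots,\alpha_j)$ with $\alpha_j\ge1$. It contributes to $F$ the frequency $\nu=\sum_i\alpha_iN^i\sim\alpha_jN^j$. So $F$ is an analytic polynomial for large $N$. As $N\to\infty$,

$$
|Z_k^\nu|=r_k^\nu\to0\quad(j>k),\qquad
\mathbb E|W^\nu-Z_k^\nu|^2=1-r_k^{2\nu}\to0\quad(j\le k).
$$

There are finitely many monomials. Hence, uniformly in $\zeta$,

$$\mathbb E\big\|F(Z_k)-M_k\big(\zeta_1W^N,\dots,\zeta_kW^{N^k}\big)\big\|\to0.$$

Integrate (4) over $\zeta$, using Minkowski's inequality for the first bound, and let $N\to\infty$. Translation invariance of Haar measure on $\mathbb T^n$ gives both assertions. ∎
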